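\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\usepackage{hyperref}

\def\kk{\mathbf k}
\newcommand{\KK}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cc}{\mathfrak c}
\newcommand{\BB}{\mathfrak B}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{Rem}[thm]{Remark}

\begin{document}

\title[The Specht property for Jordan algebras]{The Specht property for Grassmann envelopes of Jordan superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

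\begin{abstract}
Let $B$ be a finite-dimensional Jordan superalgebra in characteristic zero. We prove that a subvariety of the variety generated by the Grassmann envelope of $B$ has a finite basis of identities, provided that it does not contain the Grassmann envelope of one explicit superalgebra of dimension seven. This covers the Grassmann envelope of the Kac superalgebra $K_{10}$ and all Jordan subalgebras of associative algebras with a non-matrix identity.
\end{abstract}

\maketitle

\section{Introduction}

Polynomial identities are one of the basic ways to compare Jordan algebras. For instance, Glennie's identities hold in every special Jordan algebra and fail in the Albert algebra. A variety of algebras is called {\it Specht} if it and all its subvarieties can be defined by finitely many identities. Kemer proved that in characteristic zero every variety of associative algebras is Specht, \cite{Ke}. The corresponding problem for Jordan algebras is open.

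Kemer's theory has a finitely generated part and an infinitely generated part. The Jordan analogue of the first is the theorem of Vais and Zelmanov: a variety generated by a finitely generated Jordan PI-algebra is Specht, \cite{VZ}. A similar theorem for Lie algebras is due to Iltyakov, \cite{Il}. The second part concerns the {\it Grassmann envelope}
$$G(B)=B_{\bar0}\otimes G_{\bar0}\oplus B_{\bar1}\otimes G_{\bar1}$$
of a finite-dimensional superalgebra $B$, where $G$ is the Grassmann algebra of countable rank. Every proper associative variety is generated by such an envelope. Jordan algebras of the form $G(B)$ can be very different from finitely generated ones. A well-known example is $G(K_{10})$, where $K_{10}$ is the exceptional Kac superalgebra, \cite{MZ}. The published finite basis theorems that we know for infinitely generated Jordan algebras treat particular varieties, such as those of bilinear forms or of almost polynomial growth, see \cite{Dr1} and \cite{CMS}.

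In this paper we prove a finite basis theorem for Grassmann envelopes. Let $\mathfrak s=\ssl(2)$, let $\bar{\mathfrak s}$ be an odd copy of $\mathfrak s$, and let $\xi$ be one more odd element. Denote by $\cK=\mathfrak s\oplus\bar{\mathfrak s}\oplus\kk\xi$ the supercommutative algebra whose only non-zero products are
\begin{equation}\label{K}
a\cdot\xi=\xi\cdot a=\bar a,\qquad \bar a\cdot\bar b=[a,b],\qquad a,b\in\mathfrak s.
\end{equation}
It is a Jordan superalgebra of dimension $(3|4)$. Our main result, Theorem~\ref{main}, says that {\it if $B$ is a finite-dimensional Jordan superalgebra, then every subvariety of $\var G(B)$ which does not contain $G(\cK)$ is Specht}. The ascending chain condition holds even for T-spaces, that is, for subspaces which are closed under substitutions but need not be ideals. In Section~\ref{blocks} we check the hypothesis for a list of simple superalgebras including $K_{10}$, for their extensions by a radical, and for Jordan subalgebras of a large class of associative PI-algebras.

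We do not solve the Specht problem for all Jordan algebras, and we do not know whether the restriction on $\cK$ can be removed. The table \eqref{K} is a Kantor double with zero associative product, and it makes sense for any Lie algebra in place of $\mathfrak s$. Popov studied identities of Jordan algebras built from arbitrary Lie superalgebras, \cite{Po}. So the varieties that we leave out are those in which simple Lie algebras are encoded in a solvable Jordan algebra. For Lie algebras the Specht problem is open too, \cite{Dr2}.

Our approach is through representation theory. Kashuba and Serganova describe modules over a Jordan algebra with square-zero radical using universal envelopes and the Tits-Kantor-Koecher construction, \cite{KS}. We apply these tools to relatively free superalgebras, and prove that all their tensor powers are noetherian modules over the Lie algebra of substitutions. Several ideas come from earlier work. Trace rings and their conductors are used as in the theories of Razmyslov and Kemer. Newton's formulas enter as in Krasilnikov's theorem on Lie algebras with nilpotent commutator ideal, see \cite{Dr2}. The passage from a chain condition to finite presentation is modelled on Lewin's theorem on graded algebras, \cite{Le}. Noetherianity of T-spaces was proved for associative algebras by Shchigolev, \cite{Sh}, and for tensor modules over polynomial vector fields by Feigin, Kanel-Belov and Khoroshkin, \cite{FKK}. In place of Kemer's index we use an induction on the number of tensor factors, which combines the Artin--Rees lemma with an Euler operator, see Proposition~\ref{simple}.

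\section{Jordan superalgebras and their envelopes}

The ground field $\kk$ has characteristic zero. Ideals of superalgebras are $\mathbb Z_2$-graded, and $IJ$ is the span of the products. We need the Kaplansky superalgebra $K_3=\kk e\oplus\kk^2$, with
$$e^2=e,\qquad e\beta=\beta/2,\qquad \beta\gamma=\langle\beta,\gamma\rangle e\qquad(\beta,\gamma\in\kk^2),$$
where $\langle\,,\rangle$ is a symplectic form. Its unital hull is denoted by $K_3^\#$.

Fix a superspace $V$ with a finite homogeneous basis $x_1,\dots,x_m$, and let $F$ be the free Jordan superalgebra on $V$, without unit. It is graded by degree. Let $\dd$ be the Lie algebra of its even derivations and $\dd_+$ the span of those of positive degree. Every even linear map $\varphi:V\to F$ extends to a unique $\delta_\varphi\in\dd$. A {\it T-ideal} of $F$ is a $\dd$-stable ideal. All $\dd$-stable subspaces are bigraded by the degrees in $V_{\bar0}$ and $V_{\bar1}$, because the two Euler derivations lie in $\dd$.

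Let $U$ be the unital universal multiplication envelope of $F$. It is generated by elements $\rho(a)$, $a\in F$, and Jordan $F$-bimodules are the same as left $U$-modules. We have
\begin{equation}\label{rel}
\rho((ac)b)+\rho(a)\rho(b)\rho(c)+\rho(c)\rho(b)\rho(a)=\rho(a)\rho(bc)+\rho(b)\rho(ca)+\rho(c)\rho(ab),
\end{equation}
with the usual signs for odd elements, see \cite{Jac}. Hence $U$ is generated by the finitely many elements $\rho(x_i)$, $\rho(x_ix_j)$. The supercommutator $D=[\rho(a),\rho(b)]$ acts on $F$ as an {\it inner derivation}, and $[D,\rho(c)]=\rho(Dc)$. The Lie algebra $\dd$ acts on $U$ by $\delta\rho(a)=\rho(\delta a)$.

The {\it Fox derivative} $d:F\to U\otimes V$, $df=\sum_i\partial_i(f)\otimes x_i$, is defined by
$$dx_i=1\otimes x_i,\qquad d(fg)=\rho(f)\,dg+(-1)^{|f||g|}\rho(g)\,df.$$
It satisfies $\delta_\varphi f=\sum_i\partial_i(f)\varphi(x_i)$. By the chain rule it commutes with $\dd$, if we let $\dd$ act on $U\otimes V$ by
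\begin{equation}\label{chain}
\delta(u\otimes x_i)=\delta(u)\otimes x_i+u\,d(\delta x_i).
\end{equation}

Let $Q=F/I$ for a T-ideal $I$. A {\it PI envelope} of $Q$ is a PI-algebra $U'$ which is a quotient of $U$ by a $\dd$-stable ideal containing $\rho(I)$. We call a PI envelope {\it smaller} than $U'$ if it is a quotient of $U'$ by a non-nilpotent ideal. By Lemma~\ref{PI} we may use induction with respect to this relation. Denote by $W_n\subset U'$ the span of the products of at most $n$ elements $\rho(a)$, and by $\mathcal D\subset U'$ the unital subalgebra generated by the even inner derivations.

\begin{lem}\label{bounded}
For every PI envelope $U'$ there is $\ell$ such that $U'=W_\ell\mathcal D=\mathcal DW_\ell$.
\end{lem}
\begin{proof}
Let $\mathcal I=\mathcal I_{\bar0}\oplus\mathcal I_{\bar1}$ be the span of the inner derivations in $U'$, and $\mathcal E$ the unital subalgebra it generates. Modulo $W_1\mathcal E$ the two cubic terms in \eqref{rel} are equal. Hence $W_3\subset W_2\mathcal E$ and $U'=W_2\mathcal E$.

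We have $\mathcal E=\sum_j\mathcal I_{\bar1}^{\,j}\mathcal D$. By Lemma~\ref{PI}, $U'$ satisfies a standard identity $s_n=0$. Elements $y_i\in\mathcal I_{\bar1}$ anticommute modulo $\mathcal I_{\bar0}$, so
$$0=s_n(y_1,\dots,y_n)\equiv n!\,y_1\cdots y_n \mod \sum_{j<n}\mathcal I_{\bar1}^{\,j}\mathcal D.$$
Thus $\mathcal E\subset W_{2n}\mathcal D$, and we take $\ell=2n+2$. The second equality holds because $[\mathcal I_{\bar0},W_\ell]\subset W_\ell$.
\end{proof}

\section{The Tits-Kantor-Koecher construction and minimal ideals}

In this section we explain where $\cK$ comes from. All algebras here are finite-dimensional over an algebraically closed field $\KK$ of characteristic zero. We use two known theorems.

\begin{thm}[\cite{Ze}, \cite{Kac2}]\label{Zel}
A Jordan superalgebra without non-zero solvable ideals is a direct sum of simple superalgebras and unital hulls of superalgebras $K_3\oplus\dots\oplus K_3$.
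\end{thm}

\begin{thm}[\cite{Kac1}, \cite{Ch}]\label{Cheng}
Let $\mathfrak z$ be a non-abelian Lie superalgebra with no non-zero proper ideal stable under all its derivations. Then $\mathfrak z\simeq S\otimes\Lambda$, where $S$ is simple and $\Lambda$ is a Grassmann algebra, and $\Der\mathfrak z=(\Der S\otimes\Lambda)\oplus\Der\Lambda$.
\end{thm}

\begin{prop}\label{structure}
Let $C$ be a Jordan superalgebra with a unique minimal ideal $Z$, and let $Z^2\ne0$. Then $C$ is simple, or $C\simeq K_3^\#$, or $\cK$ satisfies all multilinear identities of $C$.
\end{prop}
\begin{proof}
If $Z$ is not solvable, then Theorem~\ref{Zel} gives one of the first two cases. So let $Z$ be solvable. Consider the Tits-Kantor-Koecher construction in the form of \cite{Ti},
$$\g=\ssl(2)\otimes C\oplus\operatorname{Inn}C,\qquad [u\otimes a,v\otimes b]=[u,v]\otimes ab+\kappa(u,v)[\rho(a),\rho(b)],$$
where $\operatorname{Inn}C\subset\Der C$ is the span of the inner derivations and $\kappa$ is a multiple of the Killing form. The Lie algebra $\ssl(2)$ acts on $\g$ by derivations, with weights $0,\pm2$.

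The adjoint isotypic component of a non-zero $\ssl(2)$-stable ideal of $\g$ is $\ssl(2)\otimes Y$ for a non-zero ideal $Y$ of $C$. Therefore there is a least such ideal $\mathfrak z$, and its adjoint component is $\ssl(2)\otimes Z$. It is not abelian, so its centralizer in $\g$ is zero. By Theorem~\ref{Cheng}, $\mathfrak z=S\otimes\Lambda$. Let $\Lambda_+$ be the maximal ideal of $\Lambda$ and $\Xi=\Lambda_+/\Lambda_+^2$. The powers of $\Lambda_+$ give $\ssl(2)$-stable filtrations of $\mathfrak z$ and of $\g\subset\Der\mathfrak z$. Both $S$ and $\Xi$ are $\ssl(2)$-modules, $\gr\mathfrak z=S\otimes\Lambda(\Xi)$, and $\gr_{-1}\g\subset\Xi^*$.

Let $\mathfrak a$ be the image of $\g+\ssl(2)$ in $\Der\Lambda$. The largest $\mathfrak a$-stable ideal of $\Lambda$ inside $\Lambda_+$ is zero, by minimality of $\mathfrak z$. By the PBW theorem its codimension is at most $2^r$, where $r=\dim\gr_{-1}\g$. Hence $\gr_{-1}\g=\Xi^*$.

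Suppose that $\ssl(2)$ acts trivially on $\Xi$. Then $\ssl(2)\otimes C$, which generates $\g$, has zero image in $\Der\Lambda$. So $\Xi=0$ and $\mathfrak z$ is simple. The subalgebra generated by $\ssl(2)\otimes Z$ is an ideal of $\mathfrak z$, and hence equals $\mathfrak z$. But then the adjoint component of $[\mathfrak z,\mathfrak z]$ lies in $\ssl(2)\otimes Z^2$, and $Z^2\ne Z$. This is a contradiction.

Thus $\Xi$ is non-trivial, and its weights are even. The highest weight of $S\otimes\Lambda(\Xi)$ is the highest weight of $S$ plus the sum of the positive weights of $\Xi$, and it is at most $2$. Hence $S$ is a trivial module and $\Xi$ contains a copy $\Xi_1$ of the adjoint module. The even part of a simple Lie superalgebra is not solvable, \cite{Kac1}, so $S_{\bar0}$ has a subalgebra $\mathfrak s\simeq\ssl(2)$. We obtain an $\ssl(2)$-stable subalgebra
$$\mathfrak s\otimes\Lambda(\Xi_1)\oplus\Xi_1^*\subset\gr\g.$$
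Its adjoint component is $\mathfrak s\otimes\Lambda^2\Xi_1\oplus\mathfrak s\otimes\Xi_1\oplus\Xi_1^*$, and it corresponds to a subalgebra $\mathfrak s\oplus\bar{\mathfrak s}\oplus\KK\xi$ of $\gr C$. The only brackets of these summands with a non-zero adjoint part come from $\Xi_1^*\otimes\Lambda^2\Xi_1\to\Xi_1$ and $\Xi_1\otimes\Xi_1\to\Lambda^2\Xi_1$. After rescaling we get the table \eqref{K}. Finally, $\gr C$ satisfies all multilinear identities of $C$.
\end{proof}

\section{Category $\cT(Q)$ and extensions with square zero}

By a {\it module} we mean a non-negatively graded space $X$ with finite-dimensional components, a graded action of $\dd_+$, and a set $\Theta_X$ of homogeneous operators. The set $\Theta_X$ is empty unless we specify it. On $X\otimes Y$ the Lie algebra $\dd_+$ acts diagonally, while $\Theta_X$ and $\Theta_Y$ act on their own factors. These are tensor products of ordinary vector spaces, without signs.

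Let $R$ be a finitely generated commutative algebra, placed in degree zero. A {\it submodule} of $R\otimes X$ is a graded subspace stable under $R$, $\dd_+$ and $\Theta_X$. We call $X$ {\it noetherian} if, for every such $R$, all submodules of $R\otimes X$ are finitely generated. This property passes to submodules, quotients and extensions.

For a quotient $Q$ of $F$ by a T-ideal, let $\cT(Q)$ be the smallest category of modules which contains all $Q^{\otimes j}$, $j\ge0$, and is closed under shifts of degree, submodules, quotients and extensions. It is closed under tensor products, and it contains the subspaces $W_n$ of any PI envelope of $Q$. We say that $X$ is {\it $Q$-noetherian} if all $X\otimes Q^{\otimes j}$ are noetherian. In that case $X\otimes M$ is $Q$-noetherian for every $M\in\cT(Q)$. We call $Q$ {\it good} if $\kk$ is $Q$-noetherian, that is, if all tensor powers of $Q$ are noetherian.

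Below $A$ is a finitely generated non-negatively graded commutative algebra with $A_0=\kk$, on which $\dd_+$ acts by derivations, and $\widetilde Y$ is a finitely generated graded $A$-module with a compatible action of $\dd_+$. We also fix a graded $\dd_+$-stable ideal $\cc\subset A_+$.

\begin{lem}\label{coeff}
Let $\Theta_{\widetilde Y}$ consist of the multiplications by homogeneous elements of $A$. If $X$ is noetherian, then so is $X\otimes\widetilde Y$.
\end{lem}
\begin{proof}
For a submodule $T\subset R\otimes X\otimes\widetilde Y$, let $\operatorname{in}T$ be the span of the components of lowest $\widetilde Y$-degree of its homogeneous elements. This space is stable under $R$, $A$ and $\Theta_X$. It is also stable under $\delta\otimes1$ for $\delta\in\dd_+$, because $1\otimes\delta$ raises the $\widetilde Y$-degree. So it is a submodule of $(R\otimes\widetilde Y)\otimes X$, which is a quotient of a finite sum of copies of $(R\otimes A)\otimes X$. Such submodules satisfy the ascending chain condition. It remains to note that $T\subset T'$ and $\operatorname{in}T=\operatorname{in}T'$ imply $T=T'$, since only finitely many $\widetilde Y$-degrees occur in each total degree.
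\end{proof}

\begin{lem}\label{AR}
Let $X$ be noetherian, and now let $\Theta_{\widetilde Y}$ be empty. For every submodule $T\subset R\otimes X\otimes\widetilde Y$ there are a finitely generated submodule $T'\subset T$ and $n\geq1$ such that
$$T\cap(R\otimes X\otimes\cc^n\widetilde Y)\subset\cc T'.$$
\end{lem}
\begin{proof}
Apply Lemma~\ref{coeff} to the Rees module $\bigoplus_j\cc^j\widetilde Yt^j$ over $A[\cc t]$, where $\deg t=0$. It shows that
$$\bigoplus_j\bigl(AT\cap(R\otimes X\otimes\cc^j\widetilde Y)\bigr)t^j$$
is finitely generated. Choose generators homogeneous in $t$. For suitable $n$ and $T'$, they have $t$-degree less than $n$ and coefficients in $AT'$. Then the coefficient of $t^n$ lies in $\cc T'$.
\end{proof}

\begin{Cor}\label{cond}
Let $\cc\widetilde Y\subset Y\subset\widetilde Y$ with $Y$ graded and $\dd_+$-stable. Suppose that $\Theta_Y$ preserves every $\cc^n\widetilde Y$, $n\ge1$, and contains the multiplications by homogeneous elements of $\cc$. If $X$ and all $X\otimes(Y/\cc^n\widetilde Y)$ are noetherian, then $X\otimes Y$ is noetherian.
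\end{Cor}
\begin{proof}
Let $T\subset R\otimes X\otimes Y$ be a submodule, and take $T'$ and $n$ from Lemma~\ref{AR}. Then $T$ is generated by $T'$ and by lifts of generators of its image modulo $\cc^n\widetilde Y$.
\end{proof}

\begin{prop}\label{env}
Let $Q$ be good and let $U'$ be a PI envelope of $Q$. Let $\Theta_{U'}$ consist either of the right or of the left multiplications by homogeneous elements.
\begin{enumerate}
\item If $X$ is $Q$-noetherian, then so is $X\otimes U'$.
\item Every minimal prime $P$ of $U'$ has a submodule $M_P\in\cT(Q)$ with $P=M_PU'=U'M_P$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $U'$ and treat right multiplications; the other case is symmetric. Let $P$ be a minimal prime and $\bar U=U'/P$. Then (1) holds for $\bar U$. This is clear if $\bar U=\kk$. Otherwise take $\widetilde U$ and $\cc_0$ from Lemma~\ref{trace} and apply Corollary~\ref{cond}; the envelopes $\bar U/\cc_0^n\widetilde U$ are smaller than $U'$.

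Let $\widehat P$ be the kernel of the map $a\mapsto\rho(a)$ from the tensor algebra of $Q$ onto $\bar U$. Then
$$\widehat P/(Q\otimes\widehat P)=\ker(Q\otimes\bar U\to\bar U)$$
is a submodule of $Q\otimes\bar U$, so it is finitely generated. By induction on degree, the two-sided ideal $\widehat P$ is generated by tensors of bounded length. Hence $P$ is generated by $M=P\cap W_n$ for some $n$. Even inner derivations normalize $M$, so Lemma~\ref{bounded} gives $P=W_\ell MU'=U'MW_\ell$. Thus (2) holds with $M_P=P\cap W_{n+\ell}$.

Some product $P_1\cdots P_r$ of minimal primes is zero. The factor $P_1\cdots P_s/P_1\cdots P_{s+1}$ is a quotient of $M_{P_1}\otimes\dots\otimes M_{P_s}\otimes U'/P_{s+1}$. This proves (1).
\end{proof}

Let now $Q=F/I$ be good, with $I\subset F^2$. The derivations $\delta_\varphi$ with $\varphi(V)\subset I$ form an ideal $\BB$ of $\dd$, contained in $\dd_+$. It acts by zero on $Q$ and on its PI envelopes. A {\it relation module} for a PI envelope $U'$ of $Q$ is a quotient $N=I/\Gamma$, where $\Gamma$ is a T-ideal with $I^2\subset\Gamma\subset I$ and $U$ acts on $N$ through $U'$. We let $\Theta_N$ consist of the homogeneous elements of $\BB$. These operators are $U'$-linear.

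\begin{lem}\label{relmod}
If $X$ is $Q$-noetherian and $N$ is a relation module, then $X\otimes N$ is $Q$-noetherian.
\end{lem}
\begin{proof}
We use induction on $U'$. In the notation of the previous proof, $P_1\cdots P_sN/P_1\cdots P_{s+1}N$ is a quotient of $M_{P_1}\otimes\dots\otimes M_{P_s}\otimes N/P_{s+1}N$. So we may assume that $U'$ is prime and that the lemma holds for its proper quotients.

Consider the Fox derivative with values in $U'\otimes V$. Its restriction to $I$ is $U$-linear, kills $I^2$ and commutes with the action \eqref{chain}. Hence $Y=d(I)$ is a relation module for $U'$. Let $H$ be the image of $I\cap\ker d$ in $N$. Then $N/H$ is a quotient of $Y$, and it suffices to treat $Y$ and $H$.

{\it The module $Y$.} If $U'=\kk$, then $Y=0$, since $I\subset F^2$. Otherwise take $A$, $\widetilde U$ and $\cc_0$ from Lemma~\ref{trace} and put $\widetilde Y=AY\subset\widetilde U\otimes V$. Then $\cc_0\widetilde Y\subset Y$. The central localization of $U'$ is simple artinian, so after localization $Y$ is a direct summand of $U'\otimes V$. Clearing the denominators of a projection, we find $f_i\in I$ and a non-zero central $h\in U'$ such that
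$$\sum_i\partial_i(f)\,df_i=h\,df\qquad\text{for all }f\in I.$$
Take bihomogeneous components and multiply by $h$. We may then assume that $h$ is even, so $h\in A$, and that $f_i$ has the parity of $x_i$. For $c\in\cc_0$, lifted to an even element of $U$, the derivation $x_i\mapsto cf_i$ lies in $\BB$ and acts on $Y$ as multiplication by $ch$.

Let $\Sigma$ be the space of those elements of $\cc_0$ which act on $Y$ as elements of $\BB$. It is $\dd$-stable and contains $h\cc_0$. So the largest ideal $\cc$ of $A$ contained in $\Sigma$ is non-zero and $\dd$-stable. Each $Y/\cc^n\widetilde Y$ is a relation module for the proper quotient $U'/\cc^n\widetilde U$. By induction and Corollary~\ref{cond}, $X\otimes Y$ is $Q$-noetherian.

{\it The module $H$.} We show that $H\in\cT(Q)$. Choose an even graded linear section $s:Q\to F/\Gamma$ with $s(x_i)=x_i$. Define left $U'$-linear maps $\Psi$ and $\Phi$ from $U'\otimes Q\otimes Q$ to $N$ and to $U'\otimes Q$ by
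\begin{align*}
\Psi(1\otimes a\otimes b)&=s(a)s(b)-s(ab),\\
\Phi(1\otimes a\otimes b)&=\rho(a)\otimes b+(-1)^{|a||b|}\rho(b)\otimes a-1\otimes ab.
\end{align*}
The map $\Phi$ commutes with the diagonal action of $\dd$. For $\delta\in\dd$ put $\tau=\delta s-s\delta:Q\to N$, and extend $\tau$ to $U'\otimes Q$ by $U'$-linearity. Expanding the definitions gives $\delta\Psi-\Psi\delta=\tau\Phi$. Hence $\Psi$ commutes with $\dd$ on $\ker\Phi$.

For a non-associative monomial $f$, with image $\bar f\in Q$, define $w_f$ by
$$w_{x_i}=0,\qquad w_{fg}=1\otimes\bar f\otimes\bar g+\rho(f)w_g+(-1)^{|f||g|}\rho(g)w_f,$$
and extend linearly. Since $N^2=0$, induction on degree gives
$$\Psi(w_f)=f-s(\bar f),\qquad\Phi(w_f)=df-1\otimes\bar f.$$
Therefore $H\subset\Psi(\ker\Phi)$. By Proposition~\ref{env} for left multiplications, $\ker\Phi=U'M$, where $M=\ker\Phi\cap(W_n\otimes Q\otimes Q)\in\cT(Q)$ for some $n$. Even inner derivations act on $N$ as elements of $\dd_+$, so $\mathcal D\Psi(M)=\Psi(M)$. By Lemma~\ref{bounded}, $\Psi(\ker\Phi)=W_\ell\Psi(M)$, and this module lies in $\cT(Q)$.
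\end{proof}

\begin{prop}\label{abelian}
Let $\Gamma\subset I$ be T-ideals with $I^2\subset\Gamma$. If $F/I$ is good and the multiplication algebra of $F/\Gamma$ is PI, then $F/\Gamma$ is good.
\end{prop}
\begin{proof}
Intersecting both ideals with $F^2$ changes the quotients only in degree one. So we may assume $I\subset F^2$. Put $Q=F/I$ and $N=I/\Gamma$. Tensor powers of $F/\Gamma$ have finite filtrations with factors $X=N^{\otimes e}\otimes Q^{\otimes j}$. By Lemma~\ref{relmod}, $X$ is noetherian if $\BB$ is allowed to act on each factor $N$ separately. We have to remove these additional operators.

On $N$ we have $\delta_\psi\delta_\varphi=\delta_{\delta_\psi\circ\varphi}$ for $\delta_\psi,\delta_\varphi\in\BB$, since $\delta_\psi$ is $U$-linear there. Hence $\mathcal B=\kk+\BB|_N$ is an associative algebra. By Newton's formulas, $(\mathcal B^{\otimes e})^{S_e}$ is generated by the elements $\sum_i1\otimes\dots\otimes b\otimes\dots\otimes1$, $b\in\BB|_N$. These act on $X$ as elements of $\dd_+$.

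Let $T\subset R\otimes X$ be a submodule without additional operators. Put
$$T^\flat=\{(\sigma t)_{\sigma\in S_e}\mid t\in T\}\subset\bigoplus_{\sigma\in S_e}R\otimes X,$$
where $S_e$ permutes the factors $N$. The group $S_e$ acts on this sum by $(\pi y)_\sigma=\pi(y_{\pi^{-1}\sigma})$ and fixes $T^\flat$ pointwise. The space $\mathcal B^{\otimes e}T^\flat$ is a submodule with the additional operators. By averaging, its space of invariants is $(\mathcal B^{\otimes e})^{S_e}T^\flat=T^\flat$. So it determines $T$, and the ascending chain condition for $T$ follows.
\end{proof}

\section{Simple quotients and the finite basis theorem}

Let $N$ be a T-ideal of $F$. Suppose that $Q=F/N$ is contained in a finite-dimensional superalgebra $C$ over an algebraically closed field $\KK\supset\kk$ and spans it over $\KK$. Suppose also that $C$ is simple or $C=K_3^\#$. Let $Z$ be the minimal ideal of $C$ and $I=Q\cap Z$.

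\begin{lem}\label{data}
The ideal $I$ is non-zero and $\dd$-stable. There exist a finitely generated graded domain $A$ with $A_0=\kk$ and a finitely generated torsion-free graded $A$-module $\widetilde I\supset I$, both with compatible actions of $\dd$, such that $U$ acts $A$-linearly on $\widetilde I$ and the following holds.
\begin{enumerate}
\item There are an even map $\pi:V\to\widetilde I$ and an operator $E$ on $\widetilde I$, both preserving degree, such that $Ef=\sum_i\partial_i(f)\pi(x_i)$ for $f\in I$.
\item For every non-zero $\dd$-stable ideal $\bar\Delta\subset Q$ there is a non-zero $\dd$-stable ideal $\cc\subset A_+$ such that $\cc\widetilde I\subset I\cap\bar\Delta$, and $E$ acts on every $\cc^n\widetilde I$, $n\ge1$, diagonalizably with positive integer eigenvalues.
\end{enumerate}
\end{lem}
\begin{proof}
Let $C$ be simple, so that $I=Q$. The multiplication algebra $\bar U$ of $Q$ spans that of $C$, which is a simple superalgebra. So $\bar U$ is PI, and any two non-zero bigraded ideals of $\bar U$ have a non-zero product. Hence $\bar U$ is prime. Take $A$, $\widetilde U$ and $\cc_0$ from Lemma~\ref{trace}. Even central elements of $\bar U$ act on $C$ as scalars, so $A\subset\KK$. Put $\widetilde I=AQ=\widetilde UV$. As $\cc_0\widetilde I\subset Q$, the grading and the action of $\dd$ extend to $\widetilde I$ by the quotient rule. Let $\pi(x_i)=x_i$ and let $E$ be multiplication by the degree. The annihilator of $Q/\bar\Delta$ in $\bar U$ is non-zero, so it contains a non-zero even central element $z$. The ideal $\cc=\{c\in A_+\mid c\widetilde I\subset\bar\Delta\}$ contains $z\cc_0$ and satisfies (2).

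Let $C=K_3^\#$. An element of $N$ defines a polynomial map on the space of even maps $V\to C$. It vanishes at the given map $V\to Q\subset C$ together with all its iterated derivatives along $\dd$. These vector fields span the tangent space at that point, since $Q$ spans $C$. So $N$ is the ideal of identities of $C$. We may therefore identify $Q$ with the $\kk$-algebra generated by generic even elements $x_a=s_a1+\alpha_ae$ and generic odd elements $y_i=\beta_i$, whose coordinates are independent commuting variables. There are at least two odd generators. Put
$$A=\kk[s_a,\alpha_a,\langle\beta_i,\beta_j\rangle],\qquad\widetilde I=Ae+\sum_iA\beta_i,$$
and let $\mathfrak a\subset A$ be the ideal generated by all $\langle\beta_i,\beta_j\rangle$. We have $Q\subset\kk[s_a]1+\widetilde I$. The Lie algebra $\dd$ acts on the coordinates by substitution and preserves $A$, $\mathfrak a$ and $\widetilde I$. Let $\pi(x_a)=\alpha_ae$, $\pi(y_i)=\beta_i$, and let $E$ be the Euler operator in the variables $\alpha$ and $\beta$. Then (1) holds.

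The operator $\rho(x_a)$ multiplies $e$ by $s_a+\alpha_a$ and odd elements by $s_a+\alpha_a/2$. These scalars generate $\kk[s_a,\alpha_a]$. Also $\rho(y_j)e=\beta_j/2$ and $\rho(y_i)\beta_j=\langle\beta_i,\beta_j\rangle e$. Applying these operators in turn, we see that $\mathfrak a\widetilde I\subset I$, and that an ideal of $Q$ containing $be$, $b\in A$, contains $b\mathfrak a\widetilde I$. The ideal $\bar\Delta$ has a non-zero odd element, and multiplying it by a suitable $y_j$ gives $be\ne0$. So the $\dd$-stable ideal $\mathfrak q=\{c\in A\mid c\widetilde I\subset\bar\Delta\}$ is non-zero. For $a\in\mathfrak a$ the map $a\pi$ has values in $I$, so the derivation $aE$ comes from $\dd$ and preserves $\mathfrak q$. Hence the saturation $\mathfrak q'=\bigcup_r(\mathfrak q:\mathfrak a^r)$ is stable under $E$ and $\dd$. For large $r$ the ideal $\cc=\mathfrak a^r\mathfrak q'\subset\mathfrak q$ satisfies (2).
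\end{proof}

Fix a T-ideal $\Gamma\subset N$. Call a T-ideal $\Delta$ {\it admissible} if $\Gamma\subset\Delta$ and $\Delta\not\subset N$. The image of such an ideal in $Q$ spans an ideal containing $Z$, and $Z^2\ne0$. So the intersection of two admissible ideals is admissible.

\begin{prop}\label{simple}
If $F/\Delta$ is good for every admissible $\Delta$, then $F/(N\cap\Delta)$ is good for every admissible $\Delta$.
\end{prop}
\begin{proof}
The algebra $F/(N\cap\Delta)$ embeds in $Q\oplus F/\Delta$, and $Q/I$ is the quotient of $F$ by an admissible ideal. So it suffices to prove that $I^{\otimes k}$ is $F/\Delta$-noetherian for all $k$ and all admissible $\Delta$. We use induction on $k$; the case $k=0$ is the hypothesis.

Fix $\Delta$ and $M=(F/\Delta)^{\otimes j}$. Take $\cc$ from Lemma~\ref{data} for the image of $\Delta$ in $Q$, and put
$$X=I^{\otimes k}\otimes M,\qquad X_n=(\cc^n\widetilde I)^{\otimes k}\otimes M\quad(n\geq1).$$
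The space $\cc^n\widetilde I$ is a non-zero $\dd$-stable ideal of $Q$, so its preimage in $F$ is admissible. The module $X/X_n$ embeds in a sum of $k$ copies of $I^{\otimes(k-1)}\otimes(I/\cc^n\widetilde I)\otimes M$, and is noetherian by induction. It remains to show that, for any submodule $T\subset R\otimes X$, some intersection $T\cap(R\otimes X_n)$ lies in a finitely generated submodule of $T$.

Let $\mathcal H$ be the $A$-module of even maps $V\to\widetilde I$. For $f\in I$ define $\omega_f\in\Hom_A(\mathcal H,\widetilde I)$ by $\omega_f(\varphi)=\sum_i\partial_i(f)\varphi(x_i)$. If $\varphi$ has values in $I$, this equals $\delta_\varphi f$. Since $\cc\mathcal H$ consists of such maps and $\widetilde I$ is torsion-free, formulas involving $\omega_f$ may be checked on them. In particular, $\omega_f$ does not depend on the lift of $f$ to $F$. Let $\dd$ act by
$$(\delta\varphi)(x)=\delta(\varphi(x))-\sum_i\partial_i(\delta x)\varphi(x_i),\qquad(\delta\omega)(\varphi)=\delta(\omega(\varphi))-\omega(\delta\varphi).$$
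Then $\delta\omega_f=\omega_{\delta f}$. The $A$-span $\widetilde Y$ of all $\omega_f$ is a finitely generated graded $A$-module with a compatible action of $\dd$. For $c_i\in\cc$ and $f\in I$ the Leibniz rule gives
$$\omega_{c_1\cdots c_nf}=\sum_i\Bigl(\prod_{l\ne i}c_l\Bigr)\omega_{c_if}-(n-1)c_1\cdots c_n\,\omega_f.$$
As $\cc\widetilde I\subset I$, the map $f\mapsto\omega_f$ sends $\cc^{n+2}\widetilde I$ into $\cc^n\widetilde Y$.

Applying this map to each of the $k$ factors $I$ in turn, we get a homomorphism of modules
$$\Omega:X\to X'\otimes\widetilde Y,\qquad X'=(I^{\otimes(k-1)}\otimes M)^{\oplus k},$$
with $\Omega(X_{n+2})\subset X'\otimes\cc^n\widetilde Y$. The module $X'$ is noetherian by induction. By Lemma~\ref{AR} there are $n$ and a finitely generated submodule $T'\subset T$ such that
\begin{equation}\label{deep}
\Omega(T^\circ)\subset\cc\,\Omega(T'),\qquad\text{where }T^\circ=T\cap(R\otimes X_{n+2}).
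\end{equation}

Define $\varepsilon:X'\otimes\widetilde Y\to\widetilde I^{\otimes k}\otimes M$ as follows: on the $i$-th summand, evaluate $\omega\in\widetilde Y$ at $\pi$ and put the result in the $i$-th place. Let $E$ act on $\widetilde I^{\otimes k}\otimes M$ as the sum of its actions on the first $k$ factors. Then $\varepsilon\Omega=E$. For $c\in\cc$, lift $c\pi$ to an even map $V\to\Delta$ which raises degree, and let $\delta_c\in\dd_+$ be the corresponding derivation. It acts by zero on $M$, so
$$\varepsilon(c\,\Omega(t))=\delta_c(t).$$
Thus \eqref{deep} gives $E(T^\circ)\subset T'\subset T$. Since $E$ preserves $R\otimes X_{n+2}$, it preserves $T^\circ$. On each graded component of $R\otimes X_{n+2}$ it is diagonalizable with finitely many eigenvalues, all positive. Therefore $T^\circ=E(T^\circ)\subset T'$.
\end{proof}

\begin{thm}\label{good}
Let $J$ be a quotient of $F$ by a T-ideal. Suppose that the multiplication algebra of $J$ is PI and that some multilinear graded identity of $J$ fails in $\cK$. Then $J$ is good.
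\end{thm}
\begin{proof}
By Lemma~\ref{PI}, $J$ has a finite series of $\dd$-stable ideals whose factors are annihilated by $\dd$-stable primes $P_1,\dots,P_r$ of $U$ containing $\Ann J$. We prove the theorem for $J$ and its quotients by induction on this multiset of primes. A multiset decreases when one prime is replaced by finitely many strictly larger ones, possibly none. This order is well founded, by the chain condition on primes. When we pass to a quotient $J'$, we may replace each $P_i$ by primes containing $P_i+\Ann J'$ without increasing the multiset. The case $J=0$ is trivial.

Let $I_0$ be the last non-zero term of the series and $P$ the prime which annihilates it. Let $\mathfrak j\not\subset P$ be a $\dd$-stable ideal of $U$. Then $I_0/\mathfrak jI_0$ is annihilated by $P+\mathfrak j$, and hence by a product of primes strictly larger than $P$. So by induction
\begin{equation}\label{ind}
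J/\mathfrak jI_0\text{ is good for every $\dd$-stable ideal }\mathfrak j\not\subset P.
\end{equation}
Put
$$N=\{a\in J\mid\rho(a)\in P\text{ and }\rho(ab)\in P\text{ for all }b\in J\}.$$
By \eqref{rel} this is a $\dd$-stable ideal, and $NI_0=0$. If $\mathfrak jI_0\subset N$ for some $\mathfrak j$ as in \eqref{ind}, then $(\mathfrak jI_0)^2=0$ and Proposition~\ref{abelian} applies. So we may assume that the image $\bar I_0$ of $I_0$ in $Q=J/N$ has annihilator exactly $P$.

Let $\KK$ be an algebraic closure of the fraction field of the even part of the center of $U/P$. Extending scalars from that ring to $\KK$ makes $U/P$ into a finite-dimensional bimodule over $\KK\otimes J$. The largest ideal of $\KK\otimes J$ which annihilates it meets $J$ in $N$. By \eqref{rel} and induction on degree, this ideal consists of all $a$ such that $a$ and $ax_1,\dots,ax_m$ act by zero. So it has finite codimension. Hence $Q$ embeds in a finite-dimensional superalgebra $C$ over $\KK$ which it spans. Choose such a $C$ of least dimension.

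Take a chief series of $C$ through the ideal $\KK\bar I_0$. The annihilators in $U$ of its factors below $\KK\bar I_0$ contain $P$, and their product lies in $P$. So one of these factors, say $Z$, has annihilator $P$. The largest ideal of $C$ which annihilates $Z$ meets $Q$ trivially, by the definition of $N$. By the choice of $C$ it is zero. Therefore $Z$ is the unique minimal ideal of $C$, and $Z^2\ne0$. By Proposition~\ref{structure} and the hypothesis, $C$ is simple or $C\simeq K_3^\#$.

We apply Proposition~\ref{simple} with $\Gamma=\ker(F\to J)$. If $\Delta$ is admissible, then $\mathfrak j=\Ann(F/\Delta)$ contains $\rho(\Delta)$, and so is not contained in $P$. Thus $F/\Delta$ is a quotient of $J/\mathfrak jI_0$, and is good by \eqref{ind}. The preimage of $I_0$ is admissible, so $J/(N\cap I_0)$ is good. Since $(N\cap I_0)^2=0$, Proposition~\ref{abelian} shows that $J$ is good.
\end{proof}

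For purely even $V$ the condition on $\cK$ holds automatically. Together with Proposition~\ref{env}, the theorem also gives a chain condition for identities of modules.

\begin{Cor}
Let $J$ be as in Theorem~\ref{good}. Every PI envelope of $J$ satisfies the ascending chain condition on $\dd$-stable right ideals. In particular, this holds for PI quotients of the special universal envelope of $J$ by $\dd$-stable ideals.
\end{Cor}

\begin{thm}\label{main}
Let $B$ be a finite-dimensional Jordan superalgebra over a field extension of $\kk$. Let $\cV\subset\var G(B)$ be a variety of Jordan $\kk$-algebras with $G(\cK)\notin\cV$. Then $\cV$ is Specht, and the free algebra of $\cV$ of countable rank satisfies the ascending chain condition on T-spaces.
\end{thm}
\begin{proof}
Let $\mathbf F$ be the free Jordan algebra of countable rank and $\mathbf\Gamma$ the ideal of identities of $\cV$. For a T-space $\mathbf T\subset\mathbf F$ with multilinear components $\mathbf T(n)$ put
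$$\mathbf T(V)=\bigoplus_n\mathbf T(n)\otimes_{S_n}V^{\otimes n},$$
where $S_n$ acts on $V^{\otimes n}$ with the sign rule. Then $\mathbf F(V)=F$, and $\mathbf T(V)$ is a $\dd$-stable subspace of $F$. The superalgebra $J=F/\mathbf\Gamma(V)$ is free among superalgebras with Grassmann envelope in $\cV$.

Let $\mathcal R$ be the free supercommutative algebra on $V\otimes B^*$, and $J_B\subset B\otimes\mathcal R$ the $\kk$-subalgebra generated by the generic elements. It is free among superalgebras with Grassmann envelope in $\var G(B)$. So $J$ is a quotient of $J_B$, and its multiplication algebra is PI. Some multilinear identity of $\cV$ fails in $G(\cK)$, and hence one of its super versions holds in $J$ and fails in $\cK$. By Theorem~\ref{good}, $J$ is good for every $V$.

Let $\dim B=(r|s)$. The $n$-th multilinear component of $\mathbf F/\mathbf\Gamma$ is a subquotient of $B\otimes(B^*)^{\otimes n}$. So all its irreducible constituents lie in the hook $\lambda_{r+1}\le s$, see \cite{BR}. Multiplication maps $\mathbf F/\mathbf\Gamma\otimes\mathbf F/\mathbf\Gamma$ onto $\mathbf F^2/\mathbf F\mathbf\Gamma$. Hence the constituents of the latter lie in the hook $\lambda_{2r+1}\le2s$. Take $\dim V=(2r+1|2s)$. Every partition of $n$ in this hook occurs in $V^{\otimes n}$, \cite{BR}. Therefore $\mathbf T\mapsto\mathbf T(V)$ is injective on T-spaces containing $\mathbf F\mathbf\Gamma$.

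The module $F^2/F\mathbf\Gamma(V)$ is a quotient of $J\otimes J$, so it is noetherian, and $F/F^2$ is finite-dimensional. Thus T-spaces containing $\mathbf F\mathbf\Gamma$ satisfy the ascending chain condition. This proves the second assertion. It also gives a finitely generated T-ideal $\mathbf\Gamma_0$ with $\mathbf\Gamma=\mathbf\Gamma_0+\mathbf F\mathbf\Gamma$, and induction on degree shows that $\mathbf\Gamma=\mathbf\Gamma_0$. Every subvariety of $\cV$ satisfies the same hypotheses, so $\cV$ is Specht.
\end{proof}

\section{Building blocks}\label{blocks}

In this section we give examples to which Theorem~\ref{main} applies. The condition $G(\cK)\notin\var G(B)$ can be checked on the graded identities of the pieces of $B$.

\begin{lem}\label{pieces}
Let $B\supset B^{(0)}\supset\dots\supset B^{(t)}=0$ be ideals of $B$ with $(B^{(i)})^2\subset B^{(i+1)}$, and let $B/B^{(0)}=C_1\oplus\dots\oplus C_p$. If each $C_i$ has a graded identity which fails in $\cK$, then $G(\cK)\notin\var G(B)$.
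\end{lem}
\begin{proof}
By \eqref{K}, every non-zero ideal of $\cK$ contains $\mathfrak s\oplus\bar{\mathfrak s}$, which has a non-zero square. Suppose that $G(\cK)\in\var G(B)$. For $V$ large enough there is a surjection $\theta:J_B\to\cK$ which does not kill any of the $p$ given identities, written in disjoint sets of variables.

Let $\mathcal R'$ be the nilpotent ideal of $\mathcal R$ generated by its odd elements, and let $N_i$ be the kernel of $J_B\to C_i\otimes\mathcal R/\mathcal R'$. It contains the $i$-th identity, so $\theta(N_i)\ne0$. Hence $N=\bigcap_iN_i$ has a non-zero image in $\cK$. On the other hand, the ideals $B^{(i)}$ and the powers of $\mathcal R'$ give a finite series of ideals of $J_B$ from $N$ to $0$ whose factors have square zero. The last non-zero image of a term of this series is an ideal of $\cK$ with square zero. This is a contradiction.
\end{proof}

In the following table all $y$'s are odd variables and $(a,b,c)=(ab)c-a(bc)$. For the notation of simple superalgebras see \cite{Kac2} and \cite{ELS}.

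\medskip
\centerline{{\bf Table 1:} Building blocks and graded identities which fail in $\cK$}
\smallskip
\begin{center}
\begin{tabular}{|c|c|}
\hline
finite-dimensional Jordan algebras & $y=0$\\
\hline
finite-dimensional superalgebras of a superform & $(y_1,y_2y_3,y_4)=0$\\
\hline
$K_3$, $K_3^\#$, $D_t$, $Q_1^+$, $M_{1|1}^+$, $M_{2|1}^+$, $K_{10}$ & $s_4(u_1,u_2,u_3,u_4)^2\,y=0$\\
\hline
\end{tabular}
\end{center}
\medskip

In the second row $y_2y_3$ is a scalar, while in $\cK$ we have $(\xi,a,\bar b)=[a,b]$. In the third row $u_1,\dots,u_4$ are associative polynomials in even inner derivations $[\rho(y'),\rho(y'')]$. In each of the listed superalgebras the odd part is a sum of at most two subspaces of dimension at most two which are stable under these derivations. So the identity holds for all $u_i$, by the Amitsur--Levitzki theorem. In $\cK$ the derivation $[\rho(\bar a),\rho(\xi)]$ acts on $\bar{\mathfrak s}$ as $\operatorname{ad}a$, and these operators generate the algebra of $3\times3$ matrices. Since $s_4(e_{11},e_{12},e_{23},e_{31})=e_{22}-e_{33}$, the identity fails in $\cK$ for suitable $u_i$.

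\begin{Cor}\label{list}
Let $B$ be as in Lemma~\ref{pieces}, with all $C_i$ taken from Table 1. Then $\var G(B)$ is Specht. In particular, $\var G(K_{10})$ is Specht.
\end{Cor}

Write $M_{p,q}(G)$ for the Grassmann envelope of the matrix superalgebra $M_{p|q}$.

\begin{Cor}
Let $\mathcal A$ be an associative algebra whose variety contains neither $M_2(G)$ nor $M_{3,1}(G)$. Then every Jordan subalgebra of $\mathcal A^+$ generates a Specht variety. This holds, for example, if $\mathcal A$ satisfies an identity which fails in $M_2(\kk)$.
\end{Cor}
\begin{proof}
By Kemer's theorem, \cite{Ke}, $\var\mathcal A=\var G(B)$ for a finite-dimensional associative superalgebra $B$ over an algebraically closed extension of $\kk$. The quotient of $B$ by its radical is a direct sum of superalgebras $M_{p|q}$, $p\ge q$, and $Q_n$. We have $G(Q_n)=M_n(G)$ and $Q_2\subset M_{2|2}$. So only $M_{p|0}$, $M_{1|1}$, $M_{2|1}$ and $Q_1$ can occur. Apply Corollary~\ref{list} to $B^+$, with the powers of the radical as the ideals $B^{(i)}$.
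\end{proof}

\begin{Rem}
Theorem~\ref{main} does not apply to all special Jordan algebras with a PI envelope. In $Q_2^+=M_2\oplus\overline{M_2}$ give $\ssl(2)$, $\overline{\ssl(2)}$, $1$ and $\bar1$ the degrees $2,1,0,-1$. The associated graded superalgebra of the resulting decreasing filtration contains $\cK$. Thus $G(\cK)\in\var M_2(G)^+$.
\end{Rem}

\section{Appendix}

Here we collect the standard facts about associative PI-algebras that were used above.

\begin{lem}\label{PI}
Let $U'$ be a finitely generated PI-algebra over $\kk$. Then $U'$ satisfies a standard identity and the ascending chain condition on semiprime ideals. It has finitely many minimal primes, each of them is stable under all derivations, and some product of them is zero.
\end{lem}
\begin{proof}
For the standard identity and the nilpotency of the radical (the Razmyslov--Kemer--Braun theorem) see \cite{KKR}. For the chain condition see \cite{KKR} or \cite[Chapter 13]{MR}. Stability of minimal primes in characteristic zero is proved in \cite[Section 3.3]{Di}.
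\end{proof}

\begin{lem}\label{trace}
Let $\bar U\ne\kk$ be a prime PI envelope. The center of its central localization contains a finitely generated graded $\dd$-stable subalgebra $A$, with $A_0=\kk$, such that:
\begin{enumerate}
\item $A$ consists of quotients of even central elements of $\bar U$ and contains all such elements;
\item $\widetilde U=A\bar U$ is a finitely generated $A$-module;
\item $\cc_0=\{c\in A_+\mid c\widetilde U\subset\bar U\}$ is a non-zero $\dd$-stable ideal of $A$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $A'$ be the algebra generated by the reduced traces of the elements of $\bar U$. By the theorems of Razmyslov and Schelter, $A'$ is finitely generated, $A'\bar U$ is a finite $A'$-module, and $A'\bar U$ and $\bar U$ have a common non-zero ideal, see \cite[Section 13.9]{MR}. Derivations extend to the central localization and commute with the reduced trace. So $A'$ is $\dd$-stable and bigraded, and $A'_0=\kk$. In characteristic zero $A'$ is the center of $A'\bar U$, and hence the common ideal meets $A'$ non-trivially. Take for $A$ the even part of $A'$. Then $A$ is finitely generated and $A'$ is finite over it. We have $A\ne\kk$, because a finite-dimensional prime graded algebra with degree zero part $\kk$ equals $\kk$. Since $A'$ is a domain, the three assertions follow.
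\end{proof}

\end{document}
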